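# A short proof of the bounded $H^\infty$-calculus for the surface Stokes operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonett and Wilke proved that the shifted Stokes operator on a closed hypersurface has a bounded $H^\infty$-calculus of angle less than $\pi/2$ in $L_q$, $1<q<\infty$. We give a short proof, valid on every closed Riemannian manifold and with angle $0$. We write down an explicit approximation to the functional calculus and prove one error estimate for it. That estimate yields the resolvent, sectoriality and the calculus. The only input from harmonic analysis is Mikhlin's theorem on $\mathbb R^d$.

## 1. Introduction

### The theorem

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary. Let $\mu>0$, $1<q<\infty$ and $1/q+1/q'=1$. Functions and vector fields are complex valued, $L_q$ and $W^k_q$ are the Lebesgue and Sobolev spaces, and $(u,v)=\int_M g(u,\bar v)$.

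The Stokes operator is defined through the classical Helmholtz decomposition, whose proof we recall in the appendix:

> **(H)** Every vector field $v\in L_q$ splits uniquely as $v=Pv+\operatorname{grad}\psi$ with $\operatorname{div}Pv=0$ and $\psi\in W^1_q$. The projection $P$ is bounded on $L_q$. If $v\in W^2_q$, then $\psi\in W^3_q$.

Gradients annihilate divergence-free fields, so $(Pv,w)=(Pv,Pw)=(v,Pw)$ for $v\in L_q$ and $w\in L_{q'}$.

Let $(\mathcal Du)_{ij}=\frac12(\nabla_iu_j+\nabla_ju_i)$. The *Stokes operator* in $X_q=PL_q$ is
$$
A_qu=-2\mu P\operatorname{div}\mathcal Du,\qquad D(A_q)=W^2_q\cap X_q .
$$
Its domain contains $PW_q^2$ and is therefore dense. On a hypersurface $\Sigma\subset\mathbb R^{d+1}$, the covariant derivative $\nabla$ is the tangential part of the Euclidean derivative. In that case $X_q=L_{q,\sigma}(\Sigma,\mathsf T\Sigma)$ and $A_q=A_{S,\Sigma}$ in the notation of [SW].

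Put $S_\phi=\{z\ne0:|\arg z|<\phi\}$. Let $H^\infty(S_\phi)$ be the Banach space of bounded holomorphic functions on $S_\phi$. Let $H_0^\infty(S_\phi)$ consist of those that are $O(\min(|z|,|z|^{-1})^\varepsilon)$ for some $\varepsilon>0$. The spectral bound of $-A_q$ is $s(-A_q)=\sup\operatorname{Re}\sigma(-A_q)$.

**Theorem.** *We have $s(-A_q)\le0$. Let $\omega>s(-A_q)$ and $B=\omega+A_q$. Then $B$ is closed and $\sigma(B)\subset(0,\infty)$. For all $0<\gamma<\phi<\pi$ there is a constant $C$ such that*
$$
\|(z-B)^{-1}\|\le \frac{C}{1+|z|}\qquad(z\notin S_\gamma),\tag{1}
$$
*and such that $h(B)=\frac1{2\pi i}\int_{\partial S_\gamma}h(z)(z-B)^{-1}dz$ satisfies*
$$
\|h(B)\|\le C\sup_{S_\phi}|h|\qquad(h\in H_0^\infty(S_\phi)).\tag{2}
$$
*That is, $B$ has a bounded $H^\infty$-calculus in $X_q$ with $H^\infty$-angle $0$.*

This contains the main theorem of Simonett and Wilke [SW, Theorem 3.1], which asserts an angle less than $\pi/2$ on hypersurfaces for the same $q$ and $\omega$. Their applications to the Navier–Stokes equations rest on that theorem and are not repeated here.

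### Previous proofs

The proof in [SW] starts from the maximal regularity theorem and a pressure estimate of [PSW]. It localizes the Stokes system, corrects the divergence in each chart, and applies a perturbation theorem for the $H^\infty$-calculus to the local operators. A Fredholm argument then removes the corrections, and a further theorem reduces the shift.

The simplest earlier route I know uses the fact that the Hodge Laplacian commutes with $P$, as in Taylor [T] and Mitrea–Monniaux [MM]. Shao, Simonett and Wilke [SSW] follow it on manifolds with boundary, and Kunstmann [K] on unbounded domains. On a closed manifold it has four stages:

1. Prove sectoriality and a bounded calculus for the shifted Hodge Laplacian. This is done by localization and perturbation [AHS], or by a parameter-dependent pseudodifferential calculus [BSS].
2. Restrict its resolvent and calculus to $X_q$.
3. Add the curvature term by a perturbation theorem.
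4. Reduce the shift.

Another general tool is the comparison theorem of Kunstmann and Weis (see [KT]). It requires a calculus for a Laplacian and $R$-sectoriality of the Stokes operator as inputs.

### What is new

We compare $h(B)$ directly with an explicit operator $\Phi(h)$. To form $\Phi(h)$, apply $h$ to the scalar symbol $1+\mu|\xi|_g^2$ in each chart, add the resulting operators, and project once. We show that
$$
\Phi(1)=I,\qquad \|\Phi(h)\|\le C\sup|h|,\qquad \|B\Phi(h)-\Phi(\zeta h)\|\le C\sup|\zeta^{1/2}h|,
$$
where $\zeta$ is the complex variable. The theorem follows by taking $h(\zeta)=(z-\zeta)^{-1}$ and using the symmetry of $B$.

No resolvent estimate or functional calculus for an auxiliary operator on $M$ is proved or quoted. We need no maximal regularity, pressure estimate, perturbation theorem, $R$-boundedness or composition theorem for pseudodifferential operators. The charts need not be small, and the shift need not be large.

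The ingredients are classical. Approximating a resolvent by inverting the symbol is Seeley's method [S], and Lemma 1 is a standard consequence of Mikhlin's theorem. Lemma 3 is a form of the commutation used in [T, MM, SSW]. The contribution is the short direct argument that combines them. The angle $0$ improves the statement in [SW], although it could also be reached through the Hodge Laplacian.

Apart from basic facts on Sobolev spaces and compact operators, we use two textbook results.

**Mikhlin's theorem** [G, Theorem 6.2.7]. If $|\partial^\alpha\kappa(\xi)|\le N|\xi|^{-|\alpha|}$ for $\xi\neq0$ and $|\alpha|\le\lfloor d/2\rfloor+1$, then the Fourier multiplier $\kappa(D)$ has norm at most $C_{d,q}N$ on $L_q(\mathbb R^d)$.

**The Ricci identity.** For every vector field $u$,
$$
\nabla^j\nabla_iu_j=(\operatorname{grad}\operatorname{div}u+\operatorname{Ric}u)_i.\tag{3}
$$

## 2. An approximate functional calculus

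In this section $\omega$ is any real number, $B=\omega+A_q$, and $\theta\in(0,\pi)$ is fixed. Let
$$
L=\omega-\mu(\nabla^j\nabla_j+\operatorname{Ric}),
$$
a differential expression acting on all vector fields. For $h$ holomorphic on $S_\theta$ put
$$
[h]_m=\sup_{\zeta\in S_\theta}|\zeta|^{m/2}|h(\zeta)|,\qquad m=0,1,2.
$$
Constants $C$ never depend on $h$.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For a Schwartz function $f$ on $\mathbb R^d$, let
$$
\operatorname{Op}(p)f(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}p(x,\xi)\hat f(\xi)\,d\xi .
$$

**Lemma 1.** *Let $m\in\{0,1,2\}$. Let $p(x,\xi)$ be smooth, scalar or matrix valued, and zero for $x$ outside a compact set $K$. Suppose that*
$$
|\partial_x^\beta\partial_\xi^\alpha p(x,\xi)|\le C_{\alpha\beta}\,N\langle\xi\rangle^{-m-|\alpha|}\quad\text{for all }\alpha,\beta.\tag{4}
$$
*Then $\|\operatorname{Op}(p)f\|_{W^m_q}\le CN\|f\|_{L_q}$, where $C$ depends only on $d,q,K$ and the $C_{\alpha\beta}$.*

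*Proof.* Since $\partial_j\operatorname{Op}(p)=\operatorname{Op}(i\xi_jp+\partial_{x_j}p)$, it suffices to treat $m=0$. Put
$$
p_\eta(\xi)=(2\pi)^{-d}\int e^{-iy\cdot\eta}p(y,\xi)\,dy .
$$
Integration by parts in $y$ gives $|\partial_\xi^\alpha p_\eta(\xi)|\le C_\alpha N\langle\eta\rangle^{-d-1}\langle\xi\rangle^{-|\alpha|}$. By Mikhlin's theorem, $p_\eta(D)$ has norm at most $CN\langle\eta\rangle^{-d-1}$ on $L_q$. Fourier inversion gives
$$
\operatorname{Op}(p)f(x)=\int e^{ix\cdot\eta}\,\big(p_\eta(D)f\big)(x)\,d\eta,
$$
and Minkowski's inequality finishes the proof. ∎

Choose any finite atlas $(U_k)$ of $M$ and real functions $\chi_k\in C_c^\infty(U_k)$ with $\sum\chi_k^2=1$. In the $k$-th chart let
$$
a_k(x,\xi)=1+\mu g^{jl}(x)\xi_j\xi_l .
$$
For $h\in H^\infty(S_\theta)$ and a smooth vector field $f$, define
$$
T(h)f=\sum_k\operatorname{Op}\big(\chi_k\,h(a_k)\big)(\chi_kf).
$$
The $k$-th term is computed componentwise in the $k$-th chart. It is supported in $\operatorname{supp}\chi_k$ and is extended by zero to $M$. The map $T$ is linear in $h$, and $T(1)=I$.

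**Lemma 2.** *Let $h\in H^\infty(S_\theta)$. Then $T(h)$ extends to $L_q$, and:*

*(a) $\|T(h)\|_{L_q\to W^m_q}\le C[h]_m$ for each $m\in\{0,1,2\}$ with $[h]_m<\infty$.*

*(b) If $[h]_2<\infty$, then $\|LT(h)-T(\zeta h)\|_{L_q\to L_q}\le C[h]_1$.*

*Proof.* Work in one chart, drop the index $k$, and put $p=\chi h(a)$.

(a) For $t>0$, Cauchy's inequalities on the disc $|\zeta-t|\le\frac t2\sin\theta$ give
$$
|h^{(n)}(t)|\le C_n[h]_m\,t^{-m/2-n}.
$$
For $x\in\operatorname{supp}\chi$ we have $a\ge C^{-1}\langle\xi\rangle^2$ and $|\partial_x^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}\langle\xi\rangle^{2-|\alpha|}$. By the chain rule, $\partial_x^\beta\partial_\xi^\alpha h(a)$ is a finite sum of terms
$$
h^{(n)}(a)\prod_{\nu=1}^n\partial_x^{\beta_\nu}\partial_\xi^{\alpha_\nu}a,\qquad \sum_\nu\alpha_\nu=\alpha,\quad\sum_\nu\beta_\nu=\beta .
$$
Each term is bounded by $C[h]_m\langle\xi\rangle^{-m-2n}\langle\xi\rangle^{2n-|\alpha|}$. Thus $p$ satisfies (4) with $N=[h]_m$, and Lemma 1 applies.

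(b) In the chart, $L=-\mu g^{jl}\partial_j\partial_l+b^j\partial_j+c$ with smooth matrices $b^j$ and $c$. Differentiation under the integral gives
$$
L\operatorname{Op}(p)=\operatorname{Op}(ap)+\operatorname{Op}(e),\qquad
e=i\xi_j\big(b^jp-2\mu g^{jl}\partial_{x_l}p\big)+(L-1)p.\tag{5}
$$
Here $p$ is regarded as a multiple of the identity matrix, and $L$ acts in $x$. The symbol $ap=\chi\cdot(\zeta h)(a)$ is the one that defines $T(\zeta h)$. Since $p$ satisfies (4) with $m=1$ and $N=[h]_1$, the symbol $e$ satisfies (4) with $m=0$ and the same $N$. Lemma 1 gives (b) on smooth fields. By (a) and density, it holds on $L_q$. ∎

The next lemma is all we need to handle the divergence constraint.

**Lemma 3.** *If $v\in W^2_q$, then $Pv\in D(B)$ and*
$$
BPv=PLv+2\mu P\operatorname{Ric}(v-Pv).
$$

*Proof.* By (3), $2\operatorname{div}\mathcal Du=\nabla^j\nabla_ju+\operatorname{Ric}u$ when $\operatorname{div}u=0$. Hence $Bu=PLu$ on $D(B)$.

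By (H), $w=v-Pv$ is a gradient and lies in $W^2_q$. In particular $Pv\in D(B)$. Since $\nabla_iw_j=\nabla_jw_i$, identity (3) reads
$$
\nabla^j\nabla_jw=\operatorname{grad}\operatorname{div}w+\operatorname{Ric}w.
$$
As $P$ annihilates gradients, $PLw=-2\mu P\operatorname{Ric}w$. Now use $BPv=PLv-PLw$. ∎

Define
$$
\Phi(h)=PT(h)|_{X_q}.
$$
By Lemma 2(a), $\Phi:H^\infty(S_\theta)\to\mathcal L(X_q)$ is a bounded linear map with $\Phi(1)=I$.

Suppose in addition that $[h]_2<\infty$. Then $T(h):L_q\to W^2_q$ is bounded, so $\Phi(h)$ is compact by Rellich's theorem. By Lemma 3, $\Phi(h)$ maps into $D(B)$, and on $X_q$
$$
B\Phi(h)-\Phi(\zeta h)=P\big(LT(h)-T(\zeta h)\big)+2\mu P\operatorname{Ric}\,(I-P)T(h).
$$
Apply Lemma 2(b) to the first term and Lemma 2(a), with $m=1$, to the second. This gives the error estimate
$$
\|B\Phi(h)-\Phi(\zeta h)\|\le C[h]_1.\tag{6}
$$

## 3. Proof of the theorem

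Fix $0<\theta<\gamma<\phi<\pi$. We write $B_q=\omega+A_q$ when the exponent matters. The hypothesis on $\omega$ is first used at the end of Step 2.

**Step 1: an approximate resolvent.** For $z\notin S_\gamma$, $z\neq0$, let $r_z(\zeta)=(z-\zeta)^{-1}$. Since $|z|+|\zeta|\le C|z-\zeta|$ for $\zeta\in S_\theta$, we have
$$
[r_z]_m\le C|z|^{m/2-1},\qquad m=0,1,2.
$$
Put $E_z=B\Phi(r_z)-\Phi(\zeta r_z)$. From $zr_z-\zeta r_z=1$ and (6) we obtain
$$
(z-B)\Phi(r_z)=I-E_z,\qquad \|\Phi(r_z)\|\le C|z|^{-1},\qquad \|E_z\|\le C|z|^{-1/2}.\tag{7}
$$

**Step 2: spectrum and sectoriality.** For $u\in D(B_q)$ and $v\in D(B_{q'})$, integration by parts gives
$$
(B_qu,v)=\omega(u,v)+2\mu(\mathcal Du,\mathcal Dv)=(u,B_{q'}v).\tag{8}
$$
Consequently, for every $z\in\mathbb C$,
$$
\bar z-B_{q'}\text{ surjective}\quad\Longrightarrow\quad z-B_q\text{ injective}.\tag{9}
$$
Indeed, if $(z-B_q)u=0$, then (8) and surjectivity show that $u$ annihilates $X_{q'}$. Hence $(u,w)=(u,Pw)=0$ for all $w\in L_{q'}$, and $u=0$. The same holds with $q$ and $q'$ exchanged.

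Choose $R\ge1$ so that $\|E_z\|\le\frac12$ for both exponents whenever $z\notin S_\gamma$ and $|z|\ge R$. This set of $z$ is invariant under conjugation. On it, $z-B_q$ and $z-B_{q'}$ are surjective by (7), hence bijective by (9). For both exponents,
$$
(z-B)^{-1}=\Phi(r_z)(I-E_z)^{-1},\qquad \|(z-B)^{-1}\|\le C|z|^{-1}.\tag{10}
$$
Thus $B_q$ and $B_{q'}$ are closed and have compact resolvent, so their spectra consist of eigenvalues.

Let $r=\max(q,q')$. Then $D(B_r)\subset D(B_{r'})$, so we may take $v=u$ in (8). This gives $\sigma(B_r)\subset[\omega,\infty)$, and (9) then gives $\sigma(B_{r'})\subset[\omega,\infty)$. Hence $\sigma(A_q)\subset[0,\infty)$ and $s(-A_q)\le0$.

Since the spectrum is real, the hypothesis $\omega>s(-A_q)$ implies $\sigma(B)\subset(0,\infty)$. The resolvent is therefore bounded on the compact set $\{z\notin S_\gamma:|z|\le R\}$. Together with (10), this proves (1).

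**Step 3: the calculus.** Let $h\in H_0^\infty(S_\phi)$. By Cauchy's formula,
$$
h|_{S_\theta}=\frac1{2\pi i}\int_{\partial S_\gamma}h(z)\,r_z\,dz .
$$
The integral converges absolutely in $H^\infty(S_\theta)$, because $z\mapsto r_z$ is norm continuous for $z\ne0$ and $[r_z]_0\le C/|z|$. We may therefore apply the bounded map $\Phi$ under the integral sign. By (7), $(z-B)^{-1}-\Phi(r_z)=(z-B)^{-1}E_z$, so
$$
h(B)-\Phi(h)=\frac1{2\pi i}\int_{\partial S_\gamma}h(z)(z-B)^{-1}E_z\,dz .
$$
Now (1) and (7) yield
$$
\|h(B)\|\le C\Big(1+\int_0^\infty\frac{dt}{(1+t)\sqrt t}\Big)\sup_{S_\phi}|h| .
$$
The integral is finite, which proves (2). ∎

## Appendix: the Helmholtz projection

Statement (H) is standard elliptic theory for the scalar Laplace–Beltrami operator $\Delta=\operatorname{div}\operatorname{grad}$, and it is part of the setting of the theorem. For completeness we derive it from Lemma 1 and the proof of Lemma 2, neither of which involves $P$. We also use Weyl's lemma: harmonic distributions are smooth, and hence constant on $M$.

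Let $n=\pm1$. Recall that elements of $W_q^{-1}=(W^1_{q'})'$ are locally of the form $f_0+\sum\partial_jf_j$ with $f_j\in L_q$. We have
$$
\operatorname{Op}(p)\partial_j=\operatorname{Op}(i\xi_jp),\qquad
\partial_j\operatorname{Op}(p)=\operatorname{Op}(p)\partial_j+\operatorname{Op}(\partial_{x_j}p).
$$
So by Lemma 1, a symbol satisfying (4) with $m\in\{1,2\}$ defines a bounded operator $W^n_q\to W_q^{n+m}$.

Take $\mu=1$ and define $Qf=\sum_k\operatorname{Op}(\chi_k/a_k)(\chi_kf)$ on scalar functions. The symbols $\chi_k/a_k$ satisfy (4) with $m=2$. Formula (5), with $-\Delta$ in place of $L$, gives $-\Delta Q=I+E$, where
$$
Q:W_q^n\to W_q^{n+2},\qquad E:W_q^n\to W_q^{n+1}
$$
are bounded. In particular $E$ is compact on $W_q^n$.

The range of $\Delta:W_q^{n+2}\to W_q^n$ thus contains a closed subspace of finite codimension, and so it is closed. By Weyl's lemma, the kernel and the annihilator of the range both consist of the constants. Hence $\Delta$ is an isomorphism between the mean-zero subspaces of $W_q^{n+2}$ and $W_q^n$. Solving $\Delta\psi=\operatorname{div}v$ with $n=-1$ and with $n=1$ gives (H). ∎
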